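\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[hypertexnames=false,colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathbf X}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\R}{\mathbf R}
\newcommand{\M}{\mathbf M}
\newcommand{\bI}{\mathbf I}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bk}{\mathbf k}
\newcommand{\bD}{\bm\Delta}
\newcommand{\mR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
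\newcommand{\cN}{\mathcal N}
\newcommand{\al}{{\bar\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\good}{\mathrm{good}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\CP}{CP}

\begin{document}
\title{Phase transitions of the detection boundary for testing independence of high-dimensional heavy-tailed data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We observe $n$ copies of a $p$-dimensional vector that is a linear mixture of independent, $\alpha$-regularly varying variables, and test whether its coordinates are independent. Dependence is measured by the squared Frobenius distance between the population correlation matrix and the identity. For every $\alpha>0$ and $p=O(n)$, we show that the minimax detection boundary is $\min\{p/n,\,p^{\theta(\alpha)}n^{-2/\alpha}\}$ up to a factor $n^{o(1)}$, where $\theta$ is an explicit piecewise rational function. For $\alpha\ge1/2$ and regular mixing matrices, the formula extends to all polynomial dimensions. When $p\asymp n$, the Gaussian boundary is optimal for $\alpha>(3+\sqrt{201})/8$, and below this value heavy tails make dependence polynomially easier to detect. A single test attains the boundary without knowledge of the distribution, and it has finite-sample level for arbitrary marginals. Schott's test misses the boundary by a power of $n$ whenever $\alpha<3$.
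\end{abstract}

\noindent\textbf{Keywords:} Detection boundary, Heavy-tailed data, High-dimensional inference, Minimax testing, Schott's statistic

\medskip
\noindent\textbf{Mathematics Subject Classification:} 62H15, 62C20, 62G32

\section{Introduction}
Let $\Z_1,\ldots,\Z_n$ be independent and identically distributed (i.i.d.) vectors in $\mR^p$. The null hypothesis of this paper is
\[
H_0:\ \text{the $p$ coordinates of $\Z_1$ are independent,}
\]
with no restriction on the marginal laws. The alternatives come from the linear model
\begin{equation}\label{model}
\Z_k=\bm\mu+\A\X_k,\qquad \X_k=(X_{1k},\ldots,X_{pk})^\top .
\end{equation}
Here the \emph{sources} $X_{jk}$ are i.i.d.\ copies of a variable $X$, and $\A$ is an unknown $p\times p$ matrix with nonzero rows. Put
\[
\R_\A=\diag(\A\A^\top)^{-1/2}\A\A^\top\diag(\A\A^\top)^{-1/2},\qquad \rho(\A)=\|\R_\A-\bI_p\|_F .
\]
If $\E X^2<\infty$, then $\R_\A$ is the population correlation matrix; we use the same name in general. The test of \citet{schott2005} is based on the sample version of $\rho^2(\A)$. For normal data, the smallest detectable Frobenius distance is known.

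\begin{theorem}[\citealp{caima2013}]
Let $\Z_1\sim N(\mathbf 0,\bm\Sigma)$ with $p/n$ bounded, and let $0<\beta<\beta'<1$. There are $b,b'>0$ such that, for large $n$ and $p$, no level-$\beta$ test of $\bm\Sigma=\bI_p$ has power $\beta'$ uniformly over $\|\bm\Sigma-\bI_p\|_F^2\ge bp/n$, whereas a test of asymptotic level $\beta$ does so over $\|\bm\Sigma-\bI_p\|_F^2\ge b'p/n$.
\end{theorem}

\citet{czz2010} studied the power of a related $U$-statistic in the linear model with eight moments. \citet{leung2018} proved rate optimality of rank tests against Gaussian equicorrelation, and \citet{hansen2026} proved local optimality of Frobenius tests against dense alternatives in the Gaussian experiment.

For heavy tails, attention has centered on the null distribution. Let $X$ be regularly varying with index $\alpha$. \citet{li2024} showed that the classical central limit theorem (CLT) for linear spectral statistics of the sample correlation matrix requires $x^3P(|X|>x)\to0$. \citet{cpw2026} obtained a CLT for Schott's statistic for every $\alpha>0$. Its variance is inflated when $\alpha<3$, and they used it to build an asymptotically valid test. \citet{hhs2026} found non-Gaussian limits at a critical dimension, and \citet{li2026} described the extreme eigenvalues. These results tell us how to calibrate a test. They leave open how much dependence such a test can detect, and how much could be detected by any test.

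This paper settles the second question and shows that Schott's test falls short. The detection boundary for $\rho^2(\A)$ is
\begin{equation}\label{rate}
r_n=\min\Big\{\frac pn,\ \frac{p^{\theta(\alpha)}}{n^{2/\alpha}}\Big\}
\end{equation}
up to a factor $n^{o(1)}$, with $\theta$ given in \eqref{theta} below. For Cauchy sources and $p=n$, for example, $\theta(1)=44/59$ and $r_n=n^{-74/59}$. The Gaussian boundary is then of order one, while Schott's test can be powerless at any distance $\rho^2=o(n^{1/2})$. The scale $n^{-1/\alpha}$ for a single coefficient is familiar from infinite-variance autoregression \citep{dkl1992}, and heavy-tailed mixing matrices have been estimated by \citet{agnr2015}. The exponent $\theta$ is a high-dimensional effect and, as far as we know, has not appeared before.

The mechanism is as follows. Suppose that one coordinate equals $X_j$ and another equals $X_i+\eps X_j$. In $m$ observations where $X_j$ is very large, the two coordinates are proportional up to an error of order one. For an independent coordinate, the chance of $m$ values of size $y$ within unit distance of a given line is only
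\[
y^{-\alpha}\cdot y^{-(\alpha+1)(m-1)} .
\]
Among $s$ sources, some source has $m$ values of size $n^{1/\alpha}s^{1/(\alpha m)}$. Each $m$ therefore limits the number and size of the entries that an undetectable $\A$ can have. The exponent $\theta$ solves the resulting extremal problem, and it changes form when the critical $m$ changes. Our tests look for such collinear extremes. For the lower bound we interpolate between two compound Poisson mixtures, which reduces the problem to a single entry of $\A$.

Our contributions are the following.
\begin{enumerate}
\item We prove matching upper and lower bounds \eqref{rate} for all $\alpha>0$ and $p=O(n)$, with no condition on $\A$. For $\alpha\ge1/2$ and regular $\A$, we prove them for every polynomial dimension.
\item We construct one test that attains the boundary for all $\alpha$. It has finite-sample level under every product law, and its power guarantee covers asymmetric and discrete sources.
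\item We show that the Gaussian rate $p/n$ is attainable, without logarithmic loss, for every $\alpha>2$ and every $\A$, provided $\log p=o(n)$.
\item We show that the correctly calibrated Schott test is polynomially suboptimal for every $\alpha<3$.
\end{enumerate}

We write $\|\cdot\|_F$ and $\|\cdot\|_{\op}$ for the Frobenius and operator norms, and $\al=\min(\alpha,2)$. Positive constants $c,C$ may change from line to line. An event holds with high probability (w.h.p.) if its probability tends to one. Standard properties of regular variation, namely Karamata's theorem and Potter's bounds \citep{bgt1987}, are used freely.

\section{Main results}
Throughout, $n\to\infty$ and $p=p_n\to\infty$, while the law of $X$ and the level $\beta\in(0,1)$ are fixed.

\begin{assumption}\label{as:tail}
For some $\alpha>0$ and a slowly varying function $\ell$,
\[
P(|X|>x)=x^{-\alpha}\ell(x),\qquad P(x\le |X|\le x+1)\le x^{-\alpha-1+o(1)},\qquad x\to\infty .
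\]
\end{assumption}

\begin{assumption}\label{as:smooth}
The variable $X$ has a positive $C^2$ density $f$ with $|f'|+|f''|\le Cf$, and $f(x)\asymp|x|^{-\alpha-1}\ell(|x|)$ as $|x|\to\infty$.
\end{assumption}

Assumption \ref{as:smooth} is used only for negative results. We treat two settings, each with its own class $\mathcal A$ of mixing matrices.
\begin{itemize}
\item[(A)] $\alpha>0$ and $p=O(n)$. The class $\mathcal A$ contains all $p\times p$ matrices with nonzero rows.
\item[(B)] $\alpha\ge1/2$ and $p\le n^K$ for a fixed $K>1$. The class $\mathcal A$ contains those matrices for which the eigenvalues of $\R_\A$ lie in $[K^{-1},K]$ and $\sum_j|A_{ij}|^{\al}\le K(\sum_jA_{ij}^2)^{\al/2}$ for all $i$. The last condition is automatic if $\alpha\ge2$.
\end{itemize}

\subsection{The detection boundary}
For $m\ge1$ let
\[
\kappa_m=(\alpha+1)m-1,\qquad M_m=\alpha(\alpha+1)m(m+1),
\]
and define
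\begin{equation}\label{theta}
\begin{gathered}
\theta_1=1-\frac{4-\alpha}{4\alpha(\alpha+1)},\qquad
\theta_m=\frac{2(M_m-2)}{M_m+\kappa_m\kappa_{m+1}}\quad(m\ge2),\\
\theta(\alpha)=\max\{\tfrac12,\theta_1,\theta_2,\ldots,\theta_8\}.
\end{gathered}
\end{equation}
As $\alpha$ increases, the maximum is attained in turn by $1/2,\theta_6,\theta_5,\ldots,\theta_1$. The changes occur at $\alpha\approx0.421$, $0.450$, $0.566$, $0.750$, $1.079$ and $1.626$.

The best power that can be guaranteed at distance $\rho$ is
\[
\mathcal P_n(\rho)=\sup_\psi\ \inf\{\E_{\bm\mu,\A}\psi:\ \bm\mu\in\mR^p,\ \A\in\mathcal A,\ \rho(\A)\ge\rho\},
\]
where $\psi$ ranges over all tests of level $\beta$ for $H_0$.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:tail} and \ref{as:smooth} hold, in setting (A) or (B). For every $\eta>0$,
\[
\mathcal P_n(\rho_n)\to\begin{cases}1,&\rho_n^2\ge n^{\eta}r_n,\\ \beta,&\rho_n^2\le n^{-\eta}r_n.\end{cases}
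\]
Suppose in addition that $\alpha>2$ and $p/n\le n^{-\eta}p^{\theta}n^{-2/\alpha}$ for some $\eta>0$. Then the limit is $1$ when $n\rho_n^2/p\to\infty$, and $\beta$ when $n\rho_n^2/p\to0$.
\end{theorem}

Theorem \ref{thm:main} follows from Proposition \ref{prop:level} and Theorems \ref{thm:gauss}, \ref{thm:upper} and \ref{thm:lower} below.

When $p\asymp n$, the two terms of \eqref{rate} cross at $\theta_1=2/\alpha$, that is, at $4\alpha^2-3\alpha-12=0$. The phase transition away from the Gaussian boundary thus occurs at
\[
\alpha_c=\frac{3+\sqrt{201}}8\approx2.147 ,
\]
where the variance is still finite. More generally, let $p=n^\omega$ and $2<\alpha<4$ in setting (B). The Gaussian boundary is optimal if $\omega<4(\alpha+1)(\alpha-2)/(4-\alpha)$, and it is polynomially too large if the inequality is reversed. It is optimal in every polynomial dimension exactly when $\alpha\ge4$.

\subsection{A distribution-free test that attains the boundary}
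Let $N=\lfloor n/6\rfloor$. Form $3N$ differences $\Z_{2k}-\Z_{2k-1}$, denote them again by $\Z_k=(Z_{ik})_{i\le p}$, and divide them into samples $\cS_0,\cS_1,\cS_2$ of size $N$. The sample $\cS_0$ provides two scales for each coordinate. One is $\hat\sigma_i=(N^{-1}\sum_{k\in\cS_0}Z_{ik}^2)^{1/2}$. The other, $\hat s_i$, is the $\lceil N/\log n\rceil$-th largest of $|Z_{ik}|$, $k\in\cS_0$. We agree that division by a zero scale gives zero.

\paragraph{The quadratic test.} For $b=1,2$ let $S^{(b)}_{ij}=(N\hat\sigma_i\hat\sigma_j)^{-1}\sum_{k\in\cS_b}Z_{ik}Z_{jk}$. Reject if
\begin{equation}\label{quad}
\Big|\sum_{i\ne j}S^{(1)}_{ij}S^{(2)}_{ij}\Big|>\frac{\sqrt{6/\beta}}N\sum_iS^{(1)}_{ii}S^{(2)}_{ii}.
\end{equation}
As in \citet{czz2010}, no observation is multiplied by itself. \citet{hhs2026} showed that these omitted terms cause the inflated variance of Schott's statistic.

\paragraph{The tube test.} Put $Y_{ik}=Z_{ik}/\hat s_i$ for $k\in\cS_1$. For a tuple $\bk=(k_1,\ldots,k_m)$ of distinct observations, write $Y_{i\bk}=(Y_{ik_1},\ldots,Y_{ik_m})$. A \emph{tube} is a set
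\[
B(y,v,w)=\{z\in\mR^m:\ |z_1|\ge y,\ |z_r-v_rz_1|\le w_r\ \text{for }2\le r\le m\}.
\]
We write $B(y,v,8)$ when all $w_r=8$. Let $\cN_B(\bk)=\#\{i:Y_{i\bk}\in B\}$ and $\tau^2=100\log(2np/\beta)$. Reject if, for some $m\le9$, some disjoint $m$-tuples $\bk,\bk'$ and some tube $B$,
\begin{equation}\label{tube}
|\cN_B(\bk)-\cN_B(\bk')|>\tau\{\cN_B(\bk)+\cN_B(\bk')\}^{1/2}.
\end{equation}
This is a statistic of higher criticism type \citep{dj2004}, with counts taken over coordinates.

\paragraph{The coincidence test.} Let $J_n=\lceil\log^2n\rceil$ and $q=\lceil54J_n^2\lceil\log_2p\rceil/\beta\rceil$. Take $q+1$ disjoint blocks $Y^{(0)},\ldots,Y^{(q)}$ of size $\lfloor N/(q+1)\rfloor$ from $\cS_1$, all indexed in the same way. For $m\le9$ and $t,y\in\{2,2^2,\ldots,2^{J_n}\}$, let $E_b(m,t,y)$ be the event that there are $i\ne i'$ and an $m$-tuple $\bk$ such that $z=Y^{(0)}_{i\bk}$ and $v=z/z_1$ satisfy
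\[
|z_1|\ge t,\qquad \tfrac13\le|v_r|\le3\ \text{ for all }r,\qquad Y^{(b)}_{i'\bk}\in B(y,v,8).
\]
Reject if, for some $(m,t,y)$, the event $E_0$ occurs and none of $E_1,\ldots,E_q$ does.

\medskip
Let $\psi^*$ be the test that rejects when at least one of the three does. A component that is undefined because $n$ is too small does not reject.

\begin{proposition}\label{prop:level}
For all $n$ and $p\ge2$, and under every law in $H_0$, the test $\psi^*$ rejects with probability at most $\beta$.
\end{proposition}

\begin{theorem}\label{thm:gauss}
Let $|X|$ be regularly varying with index $\alpha>2$, and let $\log p=o(n)$. If $n\rho_n^2/p\to\infty$, the power of the quadratic test tends to one, uniformly over all $\bm\mu$ and $\A$ with $\rho(\A)\ge\rho_n$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Let Assumption \ref{as:tail} hold, in setting (A) or (B). For every $\eta>0$, the power of $\psi^*$ tends to one, uniformly over all $\bm\mu$ and $\A\in\mathcal A$ with $\rho^2(\A)\ge n^\eta r_n$.
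\end{theorem}

\subsection{The lower bound}
\begin{theorem}\label{thm:lower}
Let Assumptions \ref{as:tail} and \ref{as:smooth} hold, in setting (A) or (B). If, for some $\eta>0$,
\[
\rho_n^2=o\big(\min\{p/n,\ n^{-\eta}p^{\theta}n^{-2/\alpha}\}\big),
\]
then $\mathcal P_n(\rho_n)\to\beta$. In setting (A), this remains true if the level constraint is imposed only at $\bm\mu=\mathbf 0$, $\A=\bI_p$.
\end{theorem}

Thus, for $p=O(n)$, knowing the law of $X$ does not improve the exponent.

\begin{remark}[Scope]
Outside the Gaussian phase we determine the exponent of the boundary, but not its slowly varying factor. The least favorable matrices are triangular. The upper bounds cover the submodel in which $\A$ is symmetric, but we do not claim that they are sharp there. The tube and coincidence tests scan tuples of up to nine observations. They establish what is attainable and are not meant as practical algorithms.
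\end{remark}

\section{Application}
In this section $p/n$ tends to a positive constant.

\subsection{The power of Schott's test}
Let $\widetilde T$ be the squared Frobenius norm of Pearson's sample correlation matrix. Let $\widetilde Y_{ik}$ be the data after each coordinate has been centered and scaled to unit length. Suppose that $\A=\bI_p$ and $\alpha<3$. \citet{cpw2026} proved that
\[
V_n=\operatorname{var}(\widetilde T)\sim2p^2\{n(\E\widetilde Y_{11}^4)^2+2n^{-2}\}=n^{3-\max(\alpha,2)+o(1)} .
\]
They also proved that $\widehat V=2n^{-1}(\sum_{i,k}\widetilde Y_{ik}^4)^2+4p^2n^{-2}$ satisfies $\widehat V/V_n\to1$ in probability, and that
\begin{equation}\label{schott}
\widehat V^{-1/2}\{\widetilde T-p-p(p-1)/(n-1)\}\stackrel d\to N(0,1).
\end{equation}

\begin{proposition}\label{prop:schott}
Let Assumptions \ref{as:tail} and \ref{as:smooth} hold with $\alpha<3$. For any positive integers $s_n=o(V_n^{1/2})$, there are matrices $\A_n$ with $\rho^2(\A_n)=2s_n$ under which \eqref{schott} still holds.
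\end{proposition}

Under these alternatives, $s_n$ pairs of coordinates are identical, yet the power of the test tends to its level. Since $V_n$ grows like a power of $n$ and $r_n=O(1)$, Schott's test is polynomially suboptimal.

\subsection{Continuous and discrete heavy-tailed distributions}
Student's $t(\alpha)$ distribution satisfies both assumptions. Table \ref{tab} compares the resulting boundary with Proposition \ref{prop:schott}.

\begin{table}[ht]
\centering
\caption{Exponents of $n$ for $\rho^2$, with $t(\alpha)$ sources and $p\asymp n$.}\label{tab}
\medskip
\begin{tabular}{lccccc}
\toprule
$\alpha$&$1/2$&$1$&$3/2$&$2$&$5/2$\\
\midrule
$\theta(\alpha)$&$82/149$&$44/59$&$82/97$&$11/12$&$67/70$\\
Detection boundary&$-3.450$&$-1.254$&$-0.488$&$-0.083$&$0$\\
Schott's test can be powerless below&$0.5$&$0.5$&$0.5$&$0.5$&$0.25$\\
\bottomrule
\end{tabular}
\end{table}

The Pareto and Zipf distributions satisfy Assumption \ref{as:tail}. Hence $\psi^*$ detects dependence at the rate $r_n$ for them as well, with no adjustment for skewness or ties. Theorem \ref{thm:lower} does not cover these two laws.

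\section*{Appendix}
\setcounter{section}{0}
\setcounter{equation}{0}
\def\theequation{A.\arabic{equation}}
\def\thesection{A\arabic{section}}

Differencing removes $\bm\mu$ and replaces $X$ by $X-X'$, where $X'$ is an independent copy. We have $P(|X-X'|>x)\sim2P(|X|>x)$. The local bound in Assumption \ref{as:tail} is also preserved, because $|X-X'|\ge x$ forces $|X|\ge x/2$ or $|X'|\ge x/2$. In Sections \ref{sec:quad} and \ref{sec:upper} we therefore write $X$ for $X-X'$. This variable is symmetric and has a nonnegative characteristic function.

\section{The level and the quadratic test}\label{sec:quad}

\begin{proof}[Proof of Proposition \ref{prop:level}]
Condition on $\cS_0$. We show that each component has level $\beta/3$.

For the quadratic test, condition also on the multisets $\{|Z_{ik}|:k\in\cS_b\}$ for all $i$ and $b=1,2$. These multisets are then arranged in independent uniform orders, with independent uniform signs. Hence the $S^{(b)}_{ij}$, $i<j$, are centered and uncorrelated, with variances $S^{(b)}_{ii}S^{(b)}_{jj}/N$, and the two samples are independent. The sum on the left of \eqref{quad} has second moment at most $2N^{-2}(\sum_iS^{(1)}_{ii}S^{(2)}_{ii})^2$. Chebyshev's inequality gives the claim.

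For the tube test we use the swapping argument of \citet{vc1971}. Fix $\bk,\bk'$ and condition on the unordered pairs $\{Y_{i\bk},Y_{i\bk'}\}$, $i\le p$. For a fixed tube, $\cN_B(\bk)-\cN_B(\bk')$ is a sum of at most $\cN_B(\bk)+\cN_B(\bk')$ independent signs. So \eqref{tube} has probability at most $2e^{-\tau^2/2}$. Half-planes cut at most $(2p)^2$ subsets from $2p$ planar points, and therefore tubes cut at most $(2p)^{4m}$ subsets from our $2p$ points. The level is at most $18n^{18}(2p)^{36}e^{-\tau^2/2}\le\beta/3$.

For the coincidence test, consider the $2\lceil\log_2p\rceil$ sets $I$ obtained by fixing one binary digit of $i-1$. For any $i\ne i'$, one of these sets contains $i$ but not $i'$. Let $E_b^I$ be the event $E_b$ with the restriction $i\in I$, $i'\notin I$. Rejection implies that, for some $I$ and $(m,t,y)$, the event $E_0^I$ is the only one of $E_0^I,\ldots,E_q^I$ to occur. Under $H_0$ these events are exchangeable. The level is at most $18J_n^2\lceil\log_2p\rceil/(q+1)\le\beta/3$.
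\end{proof}

For $\alpha\le4$, the statistic in \eqref{quad} may have infinite variance under the alternative. We replace Chebyshev's inequality by a small-ball estimate. In the rest of this section $\alpha>2$ and $\E X^2=1$.

\begin{lemma}\label{lem:smallball}
For each $\epsilon>0$ there are $t>0$ and $N_0$ such that, for $N\ge N_0$ and every symmetric matrix $\M$ of any size,
\[
P\Big(\Big|\frac1N\sum_{k=1}^N\X_k^\top\M\X_k\Big|<t|\tr\M|\Big)\le\epsilon .
\]
\end{lemma}

\begin{proof}
Fix $1<r<\min(2,\alpha/2)$. We first show that every centered quadratic form $Q=\X^\top\M\X-\tr\M$ satisfies
\begin{equation}\label{hyper}
\|Q\|_r\le C\|Q\|_1 .
\end{equation}
Write $Q=Q_d+Q_o$, where $Q_d=\sum_j\xi_j$ and $\xi_j=M_{jj}(X_j^2-1)$. Averaging over the signs of the $X_j$ gives $\|Q_d\|_1\le\|Q\|_1$, so also $\|Q_o\|_1\le2\|Q\|_1$. Averaging over their moduli, and using the equivalence of moments of Rademacher chaos, gives
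\[
\|Q_o\|_1\ge c\Big(\sum_{j\ne j'}M_{jj'}^2\Big)^{1/2}\ge c\|Q_o\|_2 .
\]
The Hoffmann-J\o rgensen inequality \citep[Chapter 6]{lt1991} states that $\|Q_d\|_r\le C(\|Q_d\|_1+\|\max_j|\xi_j|\|_r)$. Put $x=2\E\max_j|\xi_j|$. Then $x\le C\|Q_d\|_1$ by the Marcinkiewicz--Zygmund inequality. Also $\sum_jP(|\xi_j|>x)\le1$, because $P(\max_j|\xi_j|>x)\le1/2$. Since $x\ge\E|\xi_j|$, Karamata's theorem gives $\E[|\xi_j|^r;|\xi_j|>x]\le Cx^rP(|\xi_j|>x)$. Hence $\E\max_j|\xi_j|^r\le Cx^r$, and \eqref{hyper} follows.

Let $\mu=|\tr\M|>0$ and $S_b=\sum_{k\le b}(\X_k^\top\M\X_k-\tr\M)$. If $\E|S_N|\le\epsilon N\mu/2$, Markov's inequality proves the lemma for $t\le1/2$. Otherwise, fix an integer $J\le N$ and put $b=\lfloor N/J\rfloor$. With an independent copy $S_b'$,
\[
\E|S_b-S_b'|\ge\E|S_b|\ge\frac{\E|S_N|}{2J}\ge2\lambda,\qquad\lambda=\frac{\epsilon N\mu}{8J}.
\]
The variable $S_b-S_b'$ is a centered quadratic form. By \eqref{hyper} and the Paley--Zygmund inequality, $P(|S_b-S_b'|>\lambda)\ge c$. Thus $S_b$ gives mass at most $\sqrt{1-c}$ to any interval of length $\lambda$. The sum $S_N$ contains $J$ independent copies of $S_b$. By the Kolmogorov--Rogozin inequality \citep{petrov1995}, it gives mass at most $CJ^{-1/2}$ to any such interval. Choose $J$ large and $t=\epsilon/(16J)$.
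\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
By scale invariance we may assume that the rows of $\A$ have unit length. Write $\R_\A=(R_{ij})$ and $w_i=1/\hat\sigma_i$. We have $\E Z_{ik}^2=1$, and $\E|Z_{ik}|\ge c$ by Khintchine's inequality. Hence $P(|Z_{ik}|\ge c)\ge c$ and $P(\hat\sigma_i<c)\le e^{-cN}$. So w.h.p.\ $0<w_i\le C$ for all $i$. On this event $\sum_iS^{(1)}_{ii}S^{(2)}_{ii}$ has conditional mean $\sum_iw_i^4\le Cp$. The right side of \eqref{quad} is therefore $O_P(p/n)$.

Fix $\epsilon>0$. Since $P(\hat\sigma_i^2>1/\epsilon)\le\epsilon$, the pairs with $\max(\hat\sigma_i^2,\hat\sigma_j^2)>1/\epsilon$ carry an expected fraction at most $2\epsilon$ of $\sum_{i\ne j}R_{ij}^2$. With probability at least $1-4\epsilon-o(1)$, therefore,
\[
T_0=\sum_{i\ne j}w_i^2w_j^2R_{ij}^2\ge\epsilon^2\rho^2(\A)/2 .
\]
Given $\cS_0$, the sum $T_1=\sum_{i\ne j}w_iw_jR_{ij}S^{(1)}_{ij}$ is an average of i.i.d.\ quadratic forms with mean $T_0$. Given $\cS_0$ and $\cS_1$, the sum $T_2=\sum_{i\ne j}S^{(1)}_{ij}S^{(2)}_{ij}$ is such an average with mean $T_1$. Two applications of Lemma \ref{lem:smallball} give $|T_2|\ge t^2\epsilon^2\rho^2(\A)/2$ with probability at least $1-6\epsilon-o(1)$. Let $n\to\infty$ and then $\epsilon\to0$.
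\end{proof}

\section{The extremal problem}
Put $g_m=\kappa_m\kappa_{m+1}/M_m$. Direct calculation gives $g_1<1<g_2<g_3<\cdots$ and
\begin{equation}\label{thetag}
\theta_1=\frac{3-g_1}2-\frac2{M_1},\qquad\theta_m=\frac2{1+g_m}\Big(1-\frac2{M_m}\Big)\quad(m\ge2).
\end{equation}
In particular, $\theta<1$ exactly when $\alpha<4$. Moreover $\theta_5>1/2$ is equivalent to $60\alpha^2+41\alpha>28$, so $\theta>1/2$ for $\alpha\ge1/2$. The function $k\mapsto\kappa_k\{(\alpha k)^{-1}-M_m^{-1}\}$ is concave and equals $g_m$ at $k=m$ and $k=m+1$. Hence
\begin{equation}\label{concave}
\kappa_k\Big(\frac1{\alpha k}-\frac1{M_m}\Big)\le g_m\qquad\text{for all integers }k\ge1 .
\end{equation}

\begin{lemma}\label{lem:lp}
Let $0\le\gamma,\delta\le\omega$, $u\in\mR$ and $h_m=u+\gamma/(\alpha m)$.
\begin{itemize}
\item[(i)] If $\gamma+\kappa_mh_m\le2\omega$ for all $m\le9$, then $\gamma+2u\le\theta\omega$.
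\item[(ii)] Let $\alpha<4$. Suppose that $2\delta+4\min(h_1,0)\le\omega$, and that $2\delta+\kappa_mh_m\le\omega$ for all $m\le9$ with $h_m>0$. Then $\gamma+\delta+2u\le\theta\omega$.
\item[(iii)] If $\alpha\ge2$, then $\theta=\theta_1$.
\end{itemize}
\end{lemma}

\begin{proof}
The case $\omega=0$ is immediate, so by homogeneity let $\omega=1$.

(i) The constraints say that $u\le\min_{m\le9}\{(2-\gamma)/\kappa_m-\gamma/(\alpha m)\}$. The lines with indices $m$ and $m+1$ meet at $\gamma_m=2/(1+g_m)$, $u=-\gamma_m/M_m$. On $[0,1]$ the minimum is therefore piecewise linear, with vertices at $0<\gamma_8<\cdots<\gamma_2<1$. The values of $\gamma+2u$ at these vertices are
\[
4/\kappa_9<1/2,\qquad\theta_8,\ldots,\theta_2,\qquad\theta_*=1-\frac1{\alpha(2\alpha+1)} .
\]
If $\alpha\ge3/2$, then $\theta_*\le\theta_1$ by direct comparison. The slope of $\gamma+2u$ along line $m$ is $1-2/\kappa_m-2/(\alpha m)$. For $m=2$ and $\alpha\le3/2$ it is negative, so $\theta_*\le\theta_2$. This proves (i). For $\alpha\ge2$ the slopes with $m\ge2$ are positive. Then $\theta_8\le\cdots\le\theta_2\le\theta_*\le\theta_1$ and $\theta_*>1/2$, which proves (iii).

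(ii) If $h_1\le0$, then $\delta\le1/2-2h_1$, and so
\[
\gamma+\delta+2u\le\tfrac12+\gamma(1-2/\alpha)\le\max(\tfrac12,\theta_1).
\]
If $h_1>0$, let $G=\max_{m\le9}\kappa_mh_m$. Then $0<G\le1$ and
\begin{equation}\label{lp2}
\gamma+\delta+2u\le\tfrac12+(\gamma+2u-G/2).
\end{equation}
The bracket is positively homogeneous in $(\gamma,u)$, and we may assume that it is positive. Scale $(\gamma,u)$ up until $G=1$ or $\gamma=1$. If $G=1$, the right side of \eqref{lp2} equals $\gamma+2u$, and (i) applies. If $\gamma=1$, then $\kappa_2h_2\le1$ gives $u\le u_*=-1/\{2\alpha(2\alpha+1)\}$. The right side of \eqref{lp2} is at most $3/2+2u-\max(\kappa_1h_1,\kappa_2h_2)/2$. This function of $u$ increases up to $u=-1/M_1$, where it equals $\theta_1$. It is linear from there to $u_*$, where it equals $\theta_*\le\theta$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}
In this section $p\le n^K$; in setting (A) take $K=2$. Let $\ba=(a_{ij})$ with $a_{ij}=A_{ij}/\hat s_i$, so that $Y_{ik}=\sum_ja_{ij}X_{jk}$ and $\R_\ba=\R_\A$. Put $\Psi(t)=\E\min(t^2X^2,1)$, and note that $\Psi(t)=|t|^{\al+o(1)}$ as $t\to0$. We use repeatedly that $P(|U|>x)\le2P(|U+V|>x)$ when $V$ is symmetric and independent of $U$.

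\begin{lemma}\label{lem:norm}
With high probability over $\cS_0$, uniformly in $\A$ and $i$,
\begin{equation}\label{norm}
P(|Y_{ik}|>1\mid\cS_0)\le\frac2{\log n},\quad\max_j|a_{ij}|=o(1),\quad\sum_j\Psi(a_{ij})\le C,\quad\sum_j|a_{ij}|^{\al}=n^{o(1)} .
\end{equation}
\end{lemma}

\begin{proof}
By binomial tail bounds, outside an event of probability $2pe^{-cn/\log n}$, a fresh observation satisfies
\[
P(|Z_{ik}|>\hat s_i\mid\cS_0)\le\frac2{\log n},\qquad P(|Z_{ik}|\ge\hat s_i\mid\cS_0)\ge\frac1{2\log n}\qquad\text{for all }i.
\]
Since $P(Z_{ik}\ne0)\ge P(X\ne0)/2$, all $\hat s_i$ are positive. Fix such an $\cS_0$. Then $P(|a_{ij}X|>1)\le4/\log n$, which gives $\max_j|a_{ij}|=o(1)$.

Let $\phi\ge0$ be the characteristic function of $X$. For $|t|\le1$ and large $n$, we have $\prod_j\phi(ta_{ij})=\E\cos(tY_{ik})\ge1/3$. Hence $\sum_j\{1-\phi(ta_{ij})\}\le\log3$, and integration over $t\in[0,1]$ gives $\sum_j\Psi(a_{ij})\le C$. Conversely, truncation and Chebyshev's inequality give $\sum_j\Psi(a_{ij})\ge P(|Y_{ik}|\ge1)\ge1/(2\log n)$. Entries below a sufficiently negative power of $n$ are negligible in both sums. For the other entries, $\Psi(a_{ij})=n^{o(1)}|a_{ij}|^{\al}$.
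\end{proof}

From now on we condition on $\cS_0$, so that $\ba$ is deterministic and satisfies \eqref{norm}.

\begin{lemma}\label{lem:local}
Let $W_1,\ldots,W_m$, $m\le9$, be independent copies of $\sum_ja_{ij}X_j$, possibly with one term deleted. Uniformly in $i$, in $1\le y\le n^C$ and in $v$ with $1/3\le|v_r|\le3$,
\[
P(|W_1|\ge y)\le n^{o(1)}y^{-\alpha},\qquad P\{(W_1,\ldots,W_m)\in B(y,v,8)\}\le n^{o(1)}y^{-\kappa_m}.
\]
\end{lemma}

\begin{proof}
We prove the first bound together with $P(W_1\in I)\le n^{o(1)}y^{-\alpha-1}$, for intervals $I\subset\{|z|\ge y\}$ of length at most $16$. The tube bound then follows by conditioning on $W_1$.

Fix a small $\zeta>0$. If $y\le n^{2\zeta}$, both bounds are trivial up to a factor $n^{O(\zeta)}$. Otherwise let $h=yn^{-\zeta}$ and $W'=\sum_ja_{ij}X_j\one\{|a_{ij}X_j|\le h\}$. By symmetry, $\E e^{W'/h}\le\exp\sum_j\Psi(a_{ij}/h)\le C$. Hence $P(|W'|\ge y)\le C\exp(-n^\zeta)$.

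It remains to treat the events $\{|a_{ij}X_j|>h\}$. Each has probability at most $C(|a_{ij}|/h)^{\alpha-\zeta}$. Given the other sources, $W_1\in I$ confines $X_j$ to an interval of length $16/|a_{ij}|$. Assumption \ref{as:tail} therefore gives
\[
P(W_1\in I,\ |a_{ij}X_j|>h)\le C|a_{ij}|^{\alpha-\zeta}h^{-\alpha-1+\zeta}.
\]
By H\"older's inequality and \eqref{norm}, $\sum_j|a_{ij}|^{\alpha-\zeta}\le n^{O(\zeta)}$. Sum over $j$ and let $\zeta\to0$.
\end{proof}

\begin{proposition}\label{prop:detect}
Let $p=n^{\omega+o(1)}$. Let $\cC$ be a nonempty set of $n^{\gamma+o(1)}$ columns of $\ba$. Suppose that each of them contains at least $d=n^{\delta+o(1)}\ge1$ entries of modulus at least $\eps=n^{u-1/\alpha+o(1)}$. Put $h_m=u+\gamma/(\alpha m)$.
\begin{itemize}
\item[(a)] The tube test rejects w.h.p.\ under either of the following conditions:
\begin{itemize}
\item[(a1)] $2\delta+4\min(h_1,0)>\omega$;
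\item[(a2)] $\delta>0$, and $h_m>0$ and $2\delta+\kappa_mh_m>\omega$ for some $m\le9$.
\end{itemize}
\item[(b)] Let $\nu>0$. Suppose that each column of $\cC$ has two entries of modulus at least $\eps$, the larger of which has modulus at least $n^{-\nu}$. If $\gamma+\kappa_mh_m>2\omega+9\alpha\nu$ for some $m\le9$, the coincidence test rejects w.h.p.
\end{itemize}
\end{proposition}

\begin{proof}
Take $m$ as in the hypothesis, with $m=1$ under (a1). For a small $\zeta>0$ put
\[
T=n^{1/\alpha+\gamma/(\alpha m)-\zeta},\qquad\text{so that}\qquad\eps T=n^{h_m-\zeta+o(1)} .
\]

\emph{Step 1: finding large values.} Consider a group of $2n_1$ observations, where $n_1=n^{1+o(1)}$. Let $\Omega_j$ be the event that $T<|X_{jk}|\le2T$ for at least $m$ indices $k$ in the first half of the group. These events are independent, and
\[
\lambda=\sum_{j\in\cC}P(\Omega_j)\ge c|\cC|\min\{1,n_1P(T<|X|\le2T)\}^m\ge c\min\{|\cC|,n^{\alpha m\zeta+o(1)}\}\ge c .
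\]
Let $G$ be an event determined by the group. Suppose that, for each $j\in\cC$, the conditional probability of $G$ given the values of source $j$ in the first half is at least $1/3$ on $\Omega_j$. Applying the Cauchy--Schwarz inequality to $\one_G\sum_j\one_{\Omega_j}$ gives $P(G)\ge(\lambda/3)^2/(\lambda+\lambda^2)\ge c$. Among $\lfloor\log n\rfloor$ disjoint groups, $G$ then occurs w.h.p.\ in at least one.

We therefore fix $j\in\cC$, condition on source $j$ in the first half, and assume $\Omega_j$. Choose $\bk$ such that the entries of $x=(X_{jk_1},\ldots,X_{jk_m})$ have moduli in $(T,2T]$. Write
\[
a_i=a_{ij},\qquad Y_{i\bk}=W_i+a_ix .
\]
The family $(W_i)_{i\le p}$ is jointly symmetric and independent of the conditioning. It satisfies $P(\|W_i\|_\infty>1)\le4m/\log n$. All estimates below are uniform in $j$ and $x$.

\emph{Step 2: proof of (b).} Here $h_m>0$, because $\gamma\le\omega$; we take $\zeta<h_m$. Let $t$ and $y$ be the largest powers of $2$ not exceeding $\max(n^{-\nu},\eps)T/2$ and $\eps T/2$, respectively. Take the groups inside block $0$. Let $i$ and $i'$ be the rows of the two entries, with $|a_i|\ge|a_{i'}|$.

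With probability $1-o(1)$, both $\|W_i\|_\infty$ and $\|W_{i'}\|_\infty$ are at most $1$. In that case $z=Y_{i\bk}$ satisfies $|z_1|\ge t$, and $v=z/z_1$ satisfies $1/3\le|v_r|\le3$. Moreover $Y_{i'\bk}=(a_{i'}/a_i)z+W'$ with $\|W'\|_\infty\le2$, so $Y_{i'\bk}\in B(y,v,8)$. By Step 1, $E_0(m,t,y)$ occurs w.h.p.

For $b\ge1$, block $b$ is independent of block $0$. Lemma \ref{lem:local} and a union bound give
\[
P(E_1\cup\cdots\cup E_q)\le n^{o(1)}qp^2n^mt^{-\alpha m}y^{-\kappa_m}\le n^{2\omega-\gamma-\kappa_mh_m+\alpha m\nu+O(\zeta)}\to0
\]
when $\zeta$ is small. This proves (b).

\emph{Step 3: a second-difference estimate for (a).} Let $x'$ consist of $m$ new independent copies of $X$. For an even function $\varphi:\mR^m\to[0,1]$ put
\[
\cN(z)=\sum_i\varphi(W_i+a_iz),\qquad\Gamma(z)=\cN(z)+\cN(-z)-2\cN(0).
\]
We will find a mixture $\varphi$ of indicators of tubes and a number $H$ such that, w.h.p.,
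\begin{equation}\label{gain}
\Gamma(x)-\Gamma(x')\ge H,\qquad\tau^2+2\tau\cN(x')^{1/2}<H/2 .
\end{equation}
Let $D=\sum_i\min(1,a_i^2T^2)$. Since $T\to\infty$ and $\max_i|a_i|\to0$, we have $\sum_ia_i^2=o(D)$.

\emph{Case 1: $D\ge n^\zeta\sqrt p$.} Keep only the first observation of $\bk$, so that $m=1$. Take $\varphi$ smooth, even and nondecreasing on $[0,\infty)$, with $\varphi(z)=z^2/100$ for $|z|\le5$ and $\varphi(z)=1$ for $|z|\ge20$. The quantity $\varphi(w+\sigma)+\varphi(w-\sigma)-2\varphi(w)$ is always at most $C\min(1,\sigma^2)$ in modulus. It is at least $c\min(1,\sigma^2)$ when $|w|\le1$. Hence
\[
\Gamma(x)\ge cD-o_P(D),\qquad|\Gamma(x')|\le C|x'|^2\sum_ia_i^2=o_P(D).
\]
Since $\cN\le p$, \eqref{gain} holds with $H=cD/2$.

\emph{Case 2: $D<n^\zeta\sqrt p$.} We have $D\ge d\min(1,\eps^2T^2)$, so for small $\zeta$ this case cannot occur under (a1). Thus (a2) holds. Put $y=\eps T/3$ and $v=x/x_1$. For small $\zeta$,
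\begin{equation}\label{dlarge}
y\to\infty,\qquad d\ge n^{2\zeta}\{1+(py^{-\kappa_m})^{1/2}\}.
\end{equation}
Let $\chi$ be smooth, even and nondecreasing on $[0,\infty)$, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. Define
\[
\varphi(z)=\chi(z_1/y)\prod_{r=2}^m\big\{1-\chi\big((z_r-v_rz_1)/4\big)\big\}.
\]
This function is a mixture of indicators of tubes. It vanishes outside $B=B(y,v,8)$ and has bounded second derivatives.

A row with $|a_i|\ge\eps$ and $\|W_i\|_\infty\le1$ contributes exactly $2$ to $\Gamma(x)$. There are at least $(1-o_P(1))d$ such rows. Every row contributes at least $-C\min(1,a_i^2T^2)\one\{W_i\in B\}$. By Lemma \ref{lem:local} and \eqref{dlarge}, the negative contributions have total expectation at most
\[
n^{o(1)}y^{-\kappa_m}D\le n^{\zeta+o(1)}\sqrt p\,y^{-\kappa_m}=o(d).
\]
In the same way,
\[
\Gamma(x')\le C\|x'\|^2\sum_ia_i^2\,\one\{W_i+a_ix'\in B\text{ or }W_i-a_ix'\in B\}=o_P(d),
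\]
and $\E\cN(x')\le n^{o(1)}py^{-\kappa_m}$. So \eqref{gain} holds with $H=d$.

\emph{Step 4: conclusion of (a).} Replacing $(W_i)$ by $(-W_i)$ shows that $\cN(x)-\cN(x')$ and $\cN(-x)-\cN(-x')$ have the same law. Their sum is $\Gamma(x)-\Gamma(x')$. By \eqref{gain}, with probability at least $1/2-o(1)$,
\[
\cN(x)^{1/2}>\cN(x')^{1/2}+\tau .
\]
The second half of the group contains $\lfloor n_1/m\rfloor\to\infty$ disjoint tuples $\bk'$. The sums $\sum_i\varphi(Y_{i\bk'})$ over these tuples, together with $\cN(x')$, are i.i.d. So w.h.p.\ one of the sums is at most $\cN(x')$. For that $\bk'$,
\[
\Big(\sum_i\varphi(Y_{i\bk})\Big)^{1/2}-\Big(\sum_i\varphi(Y_{i\bk'})\Big)^{1/2}>\tau .
\]
If \eqref{tube} failed for every tube, Jensen's inequality would bound this difference by $\tau$. Thus some pair of tuples in the group satisfies \eqref{tube}, with conditional probability at least $1/2-o(1)$. Step 1 completes the proof.
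\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $\rho_0^2=p^\theta n^{-2/\alpha}$. It suffices to treat $\rho^2(\A)\ge n^{3\eta}r_n$ for small $\eta>0$. Suppose that the power stays bounded away from one along a sequence of such matrices. We pass to subsequences freely, and in particular we assume that $p=n^{\omega+o(1)}$.

If $\alpha>2$ and $\rho_0^2\ge n^{-2\eta}p/n$, Theorem \ref{thm:gauss} gives a contradiction. This covers all $\alpha\ge4$. We may therefore assume that
\begin{equation}\label{reduce}
\alpha<4,\qquad\eta<1-\theta,\qquad r_n=\rho_0^2,\qquad\rho_0^2\le n^{-2\eta}p/n\ \text{ if }\alpha>2 .
\end{equation}
By Lemma \ref{lem:norm}, there are deterministic matrices $\ba$ satisfying \eqref{norm} and $\rho^2(\ba)\ge n^{3\eta}\rho_0^2$, for which the tube and coincidence tests have power bounded away from one.

Write $\ba=\bb+\bD$, where $\bb$ keeps one entry of largest modulus from each column. Let $\nu=\eta/30$ and $\nu'=\nu\al/2$. Call a column \emph{anchored} if its largest entry has modulus at least $n^{-\nu}$. Within each column of $\bD$, sort the entries into classes by dyadic size. Let $\bD'$ keep all entries of $\bD$ in anchored columns and, in the other columns, the classes with at least $n^{\nu'}$ members. Summing a geometric series gives
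\begin{equation}\label{unanch}
\sum_i|a_{ij}-\Delta'_{ij}|^{\al}\le Cn^{\nu'-\nu\al}=Cn^{-\nu'}\qquad\text{for every unanchored column }j .
\end{equation}

\emph{Step 1: $\|\bD'\|_F^2\le n^\eta\rho_0^2$ for large $n$.} Suppose not. Entries below a sufficiently negative power of $n$ are negligible. By the pigeonhole principle, there are $\eps$, $d$ and a set $\cC$ of columns with two properties. Each column of $\cC$ has a class of between $d$ and $2d$ entries of $\bD'$ with moduli in $[\eps,2\eps)$, and $|\cC|d\eps^2\ge n^{\eta-o(1)}\rho_0^2$. Along a subsequence, the exponents in Proposition \ref{prop:detect} exist and satisfy
\[
\gamma+\delta+2u\ge\theta\omega+\eta .
\]
If $\delta>0$, Lemma \ref{lem:lp}(ii) shows that (a1) or (a2) holds. If $\delta=0$, then $2d<n^{\nu'}$, so the columns of $\cC$ are anchored. Each has two entries of modulus at least $\eps$, one in $\bb$ and one in $\bD$. Lemma \ref{lem:lp}(i), applied with $u-\eta/3$ in place of $u$, gives an $m\le9$ with
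\[
\gamma+\kappa_mh_m>2\omega+\alpha\eta/3>2\omega+9\alpha\nu .
\]
In both cases Proposition \ref{prop:detect} contradicts the choice of $\ba$.

\emph{Step 2: the structure of $\ba$.} We claim that
\begin{equation}\label{structure}
\|\bD\|_F^2\le2n^\eta\rho_0^2,\qquad\|\ba\|_{\op}\le n^{o(1)},\qquad\sum_ja_{ij}^2=n^{o(1)}\ \text{ uniformly in }i .
\end{equation}

In setting (B), the last property follows from \eqref{norm} and the row condition. The eigenvalue condition then shows that all singular values of $\ba$ are $n^{o(1)}$, and hence so are all column norms. By \eqref{unanch}, $\bD'$ carries at least half of the squared norm of every unanchored column. Thus $\|\bD\|_F^2\le2\|\bD'\|_F^2$.

In setting (A), Step 1 and \eqref{reduce} give $\|\bD'\|_F\le n^{-c}$. They also give
\begin{equation}\label{rowmass}
\max_i\sum_j|\Delta'_{ij}|^{\al}\le n^{-c}.
\end{equation}
For $\alpha>2$ this is immediate. For $\alpha\le2$, H\"older's inequality bounds the sum by $p^{1-\alpha/2}(n^\eta\rho_0^2)^{\alpha/2}\le Cn^{-(1-\theta-\eta)\alpha/2}$.

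Suppose that $g\ge1$ columns are unanchored. As $\ba$ is square, at least $g$ rows contain no entry of $\bb$ from an anchored column. In these rows, $\ba-\bD'$ is supported on unanchored columns. By \eqref{norm} and \eqref{rowmass}, the $\al$-th powers of its entries in these rows sum to at least $gn^{-o(1)}$. By \eqref{unanch} they sum to at most $Cgn^{-\nu'}$, a contradiction.

So all columns are anchored and $\bD=\bD'$. By \eqref{norm} and \eqref{rowmass}, every row of $\bb$ is nonzero. Each row therefore has exactly one nonzero entry, and its modulus is $n^{o(1)}$. This proves \eqref{structure}.

\emph{Step 3.} The matrix $\bb\bb^\top$ is diagonal, so $\|\bb\|_{\op}\le n^{o(1)}$. We also have $\ba\ba^\top-\bb\bb^\top=\ba\bD^\top+\bD\bb^\top$. Now \eqref{structure} gives $\rho^2(\ba)\le n^{\eta+o(1)}\rho_0^2$, contrary to $\rho^2(\ba)\ge n^{3\eta}\rho_0^2$.
\end{proof}

\section{Proof of the lower bound}
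In this section $X$ is the original variable, with density $f$. If $\alpha>1$ we assume that $\E X=0$, which only shifts the data. We use a second moment argument with truncation, as in \citet{is2003}.

Let $F=f^{\otimes n}$, and write $\|\cdot\|$ for the norm of $L^2(F)$. For a finite measure $\nu$ on $\mR^n$, let $\CP(\nu)$ be the compound Poisson law with jump measure $\nu$. The first lemma is a form of the fact that convolution decreases Fisher information.

\begin{lemma}\label{lem:cp}
Let $F_i=F*\CP(\nu_i)$ for $i=0,1$, and let $g=\int\{F(\cdot-v)-F\}\,(\nu_1-\nu_0)(dv)$. Then
\[
\int(\sqrt{F_1}-\sqrt{F_0})^2\le\tfrac14\|g/F\|^2 .
\]
\end{lemma}

\begin{proof}
Put $Q_t=\CP((1-t)\nu_0+t\nu_1)$ and $F_t=F*Q_t$. Then $\partial_tF_t=g*Q_t$. By the Cauchy--Schwarz inequality, $(g*Q_t)^2\le\{(g^2/F)*Q_t\}F_t$. Hence $\int(\partial_t\sqrt{F_t})^2\le\frac14\int g^2/F$. Integrate over $t\in[0,1]$.
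\end{proof}

Let $U,U'$ be independent and uniform on $[-1,1]$. For $v\in\mR^n$ define
\[
L_v(z)=\frac{\E F(z-Uv)}{F(z)},\qquad S(v)=\sum_kv_k^2\,\one\{|v_k|\le1\}.
\]
Call the entry $v_k$ \emph{large} if $|v_k|>1$. Below, $\zeta>0$ is small, and constants may depend on it.

\begin{lemma}\label{lem:edge}
If $v$ has no large entry, then $\|L_v-1\|^2\le CS(v)^2e^{CS(v)}$. If its large entries have moduli $y_1,\ldots,y_m$, then
\[
\|L_v-1\|^2\le C^me^{CS(v)}\Big(\max_ry_r\Big)^{-1}\prod_{r=1}^my_r^{1+\alpha+\zeta}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda(a,b)=\int f(z-a)f(z-b)/f(z)\,dz$. Then
\[
\|L_v-1\|^2=\E\prod_k\Lambda(Uv_k,U'v_k)-1 .
\]
For $|a|\le1$, Assumption \ref{as:smooth} gives, uniformly in $z$,
\begin{equation}\label{taylor}
f(z-a)/f(z)=1-af'(z)/f(z)+O(a^2).
\end{equation}
For $|v_k|\le1$ it follows that $|\Lambda(Uv_k,U'v_k)-1|\le Cv_k^2$. Since $\E U=0$, it also follows that $\E\Lambda(Uv_k,U'v_k)-1\le Cv_k^4$. Expanding the product proves the first claim.

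Now let $|a|,|b|\le y$ with $y\ge1$. If $|z|\le2y$, then $1/f(z)\le Cy^{1+\alpha+\zeta}$. If $|z|>2y$, then $f(z-a)\le Cf(z)$. Hence
\[
\Lambda(a,b)\le Cy^{1+\alpha+\zeta}\bar f(a-b)+C,
\]
where $\bar f$ is the bounded density of $X-X'$. Use $\bar f\le C$ for all large entries except the largest. For the largest, use $\E\bar f((U-U')y)\le1/(2y)$.
\end{proof}

\begin{lemma}\label{lem:marg}
Uniformly in $z\in\mR$, $|u|\le1$ and $0<\eps\le1$,
\[
\frac{\E[f(z-u\eps X);|\eps X|>1]}{f(z)}\le C\eps^{\alpha-\zeta},\qquad\Big|\frac{\E f(z-u\eps X)}{f(z)}-1\Big|\le C(\eps^2+\eps^{\alpha-\zeta}).
\]
\end{lemma}

\begin{proof}
Let $w=u\eps X$, and let $z_0$ be a large constant. If $|z|\le z_0$ or $|w|\le|z|/2$, then $f(z-w)\le Cf(z)$. This part contributes at most $CP(|\eps X|>1)$ to the first ratio. If $|z|>z_0$, Potter's bounds show that the density of $w$ on $\{|w|>|z|/2\}$ is at most $C\eps^{\alpha-\zeta}f(z)$. The first claim follows. The second follows from the first, from \eqref{taylor}, and from
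\[
|\E[\eps X;|\eps X|\le1]|\le C\eps^{\alpha-\zeta},\qquad\E[\eps^2X^2;|\eps X|\le1]\le C(\eps^2+\eps^{\alpha-\zeta}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The trivial test gives $\mathcal P_n\ge\beta$. For the reverse inequality we construct a prior that w.h.p.\ produces $\A\in\mathcal A$ with $\rho(\A)\ge\rho_n$. We then show that the resulting law of the data is within total variation distance $o(1)$ of a mixture of null laws. Increasing $\rho_n$ if necessary, we assume that $\rho_n\ge n^{-C}$.

Suppose first that $\theta=1/2$. Then $\alpha<1/2$, so we are in setting (A). Let $\A$ be the identity, except that $A_{i1}=\eps U_i$ for $i\ge2$. Here the $U_i$ are independent copies of $U$, and $\eps^2=100\rho_n^2/p$. Then $\rho(\A)\ge\rho_n$ w.h.p. Given $V=\eps(X_{11},\ldots,X_{1n})$, the other rows of the data matrix are independent with density $L_VF$. We have, w.h.p.,
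\[
\sum_kV_k^2\le\eps^2n^{2/\alpha+\eta/2}=o(p^{-1/2}).
\]
Lemma \ref{lem:edge} then gives $p\|L_V-1\|^2\to0$, which settles this case.

From now on $\theta=\theta_m$ for some $m\le8$. If $\alpha\ge2$ we take $m=1$, by Lemma \ref{lem:lp}(iii).

\emph{Step 1: parameters.} Define
\[
s=\begin{cases}p^{(3-g_1)/2},&m=1,\\p^{2/(1+g_m)},&m\ge2,\end{cases}\qquad s_*=\min(s,p),\qquad\eps^2=\frac{100\rho_n^2}s,\qquad x=\eps n^{1/\alpha}.
\]
Then $s\le p^{5/4}$ and $s^2s_*^{g_m}=p^2s_*$. By \eqref{thetag}, $ss_*^{-2/M_m}=p^\theta$. Hence $x\le n^{-\eta/2}s_*^{-1/M_m}$ for large $n$. Put $y_{(k)}=xs_*^{1/(\alpha k)}$. From \eqref{concave} we obtain
\begin{equation}\label{key}
\Big(\frac sp\Big)^2x^{\alpha k}y_{(k)}^{k-1}=\frac{s^2}{p^2s_*}\,y_{(k)}^{\kappa_k}\le n^{-\alpha\eta/2}\qquad\text{for all }k\ge1 .
\end{equation}
In particular, $x^\alpha$ and $(s/p)^2x^\alpha$ are both at most $n^{-\alpha\eta/2}$. Let $e_n=n(\eps^2+\eps^{\alpha-\zeta})$. For small $\zeta$,
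\begin{equation}\label{en}
(1+s/p)\,e_n\to0 .
\end{equation}
Indeed, $n\eps^{\alpha-\zeta}=x^\alpha n^{O(\zeta)}$ and $(s/p)n\eps^2=100n\rho_n^2/p\to0$. Moreover $s\ge p$ if $\alpha\ge2$, while $n\eps^2\le x^\alpha$ if $\alpha<2$.

\emph{Step 2: the prior.} Split $\{1,\ldots,p\}$ into sets $I$ and $J$ whose sizes differ by at most one. For $i\in I$ and $j\in J$, let the $\Pi_{ij}$ be independent Poisson variables with mean $\lambda=s/p^2$. Let $\Delta_{ij}$ be $\eps$ times the sum of $\Pi_{ij}$ independent copies of $U$. Set all other entries of $\bD$ to zero, and let $\A=\bI_p+\bD$.

With high probability, all $\Pi_{ij}$ are at most $2$, and all row and column sums of $(\Pi_{ij})$ are at most $C(s/p+\log n)$. By \eqref{en}, the row and column sums of $(|\Delta_{ij}|^{\al})$ are then $O(n^{-1}\log n)$. The entries of $\bD$ have independent symmetric signs. Given their moduli, the expected operator norm is at most $C\sqrt{\log p}$ times the largest row or column norm \citep[Chapter 4]{tropp2015}. So $\|\bD\|_{\op}\to0$ in probability, and $\A\in\mathcal A$ w.h.p.

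For $i\in I$ and $j\in J$, the $(i,j)$ entry of $\R_\A$ is $\Delta_{ij}(1+\sum_{j'}\Delta_{ij'}^2)^{-1/2}$. Chebyshev's inequality gives $\|\bD\|_F^2=(1/12+o_P(1))s\eps^2$. Hence $\rho^2(\A)\ge\|\bD\|_F^2\ge\rho_n^2$ w.h.p.

\emph{Step 3: truncation.} Let $V_j=\eps(X_{j1},\ldots,X_{jn})$ for $j\in J$, and let $V$ be a generic copy. Call $v\in\mR^n$ \emph{good} if
\[
w(v)=\prod_{k:\,|v_k|>1}(|v_k|/x)^\alpha\le s_*n^\zeta,
\]
and \emph{bad} otherwise. For fixed $0<\xi<1$, Karamata's theorem gives
\[
\E w(V)^{1-\xi}\le\exp\{n^{\xi}\E[|X|^{\alpha(1-\xi)};|X|>1/\eps]\}\le\exp\{x^{\alpha\xi}n^{o(1)}\}\le C .
\]
Taking $\xi$ small compared with $\zeta$, we get
\begin{equation}\label{pbad}
s_*P(V\text{ is bad})\to0 .
\end{equation}
The probability that some column $j$ with bad $V_j$ has a nonzero $\Pi_{ij}$ is at most $p\min(1,p\lambda)P(V\text{ is bad})$, which is the left side of \eqref{pbad}. We may therefore delete these columns from $\bD$. Denote the resulting law of the data by $P_1$. Under $P_1$, given $(V_j)_{j\in J}$, the rows in $I$ are i.i.d.\ with density $F*\CP(\nu_1)$, where
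\[
\nu_1=\lambda\sum_{j\in J:\ V_j\ \good}\operatorname{Law}(UV_j\mid V_j).
\]

Let $P_0$ be the law under which all rows are independent, with density $F$ for the rows in $J$ and density $F*\CP(\nu_0)$ for the rows in $I$, where $\nu_0=\lambda|J|\operatorname{Law}(UV)$. Given the numbers of jumps and the multipliers $U$, the observations under $P_0$ are i.i.d.\ with independent coordinates. So $P_0$ is a mixture of laws in $H_0$.

In Lemma \ref{lem:cp} we have
\[
g/F=\lambda\sum_{j\in J}(\xi_j-\E\xi_j)-\lambda|J|\,\E[\one_\bad(L_V-1)],\qquad\xi_j=\one\{V_j\ \good\}(L_{V_j}-1).
\]
The $\xi_j$ are i.i.d.\ elements of $L^2(F)$. The squared Hellinger distance is subadditive over the rows and dominates the squared total variation distance. Therefore
\begin{equation}\label{tv}
d_{\rm TV}(P_1,P_0)^2\le\Big(\frac sp\Big)^2\Big\{\E\big[\one_\good\|L_V-1\|^2\big]+p\,\big\|\E[\one_\bad(L_V-1)]\big\|^2\Big\}.
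\end{equation}

\emph{Step 4: good vectors.} By Lemma \ref{lem:edge} and the independence of the entries of $V$, vectors with no large entry contribute at most
\[
C\,\E[S(V)^2e^{CS(V)}]\le C(e_n^2+n\eps^4+n\eps^{\alpha-\zeta})
\]
to the first expectation in \eqref{tv}. After multiplication by $(s/p)^2$ this tends to zero, by \eqref{key} and \eqref{en}.

Next consider good vectors with $k\ge1$ large entries, of moduli $y_1,\ldots,y_k$. Each factor of $w(v)$ exceeds $n^{\alpha\eta/2}$. Hence $k$ is bounded by a constant that does not depend on $\zeta\le1$, and $y_r/\eps\le n^C$. Goodness also gives
\[
\frac{\prod_ry_r}{\max_ry_r}\le\Big(\prod_ry_r\Big)^{1-1/k}\le n^{\zeta/\alpha}y_{(k)}^{k-1}.
\]
The remaining entries contribute a factor at most $e^{Ce_n}\le C$ in expectation. By Lemma \ref{lem:edge}, the contribution of these vectors is at most
\[
Cn^{\zeta/\alpha}y_{(k)}^{k-1}\big(n\,\E[|\eps X|^{\alpha+\zeta};|X|\le n^C]\big)^k\le n^{O(\zeta)}y_{(k)}^{k-1}x^{\alpha k}.
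\]
By \eqref{key}, this is $o(p^2/s^2)$ for small $\zeta$.

\emph{Step 5: bad vectors.} A bad vector has a large entry. Condition on $U$, sum over the position of that entry, and apply Lemma \ref{lem:marg}. This gives, for all $z$,
\[
\E[\one_\bad L_V(z)]\le Cn\eps^{\alpha-\zeta}(1+Ce_n/n)^{n-1}\le x^\alpha n^{O(\zeta)} .
\]
The function on the left has $F$-mean $P(V\text{ is bad})$, so its variance under $F$ is at most $x^\alpha n^{O(\zeta)}P(V\text{ is bad})$. The second term of \eqref{tv} is therefore at most
\[
n^{O(\zeta)}\cdot\frac{s^2x^\alpha}{ps_*}\cdot s_*P(V\text{ is bad}).
\]
The middle factor equals $(s/p)^2x^\alpha$ if $s\ge p$, and it is at most $x^\alpha$ otherwise. By \eqref{key} and \eqref{pbad}, the term tends to zero. Thus $d_{\rm TV}(P_1,P_0)\to0$, which proves the first assertion.

\emph{Step 6: the simple null.} Let $p=O(n)$. Lemma \ref{lem:marg} gives
\[
\|\E L_V-1\|^2\le\{1+C(e_n/n)^2\}^n-1\le Ce_n^2/n .
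\]
Apply Lemma \ref{lem:cp} to $\nu_0$ and the zero measure. The squared total variation distance between $P_0$ and the law with $\A=\bI_p$ is at most $C(p/n)(se_n/p)^2$. This tends to zero by \eqref{en}.
\end{proof}

\section{Proof for Schott's test}
\begin{proof}[Proof of Proposition \ref{prop:schott}]
Write $s=s_n$. Obtain $\A_n$ from $\bI_p$ by replacing row $2i$ with row $2i-1$ for each $i\le s$. Then $\rho^2(\A_n)=2s$. Let $w_j\in\{0,1,2\}$ be the number of coordinates that equal source $j$, and let $r_{ij}$ be the sample correlations of the sources. Compared with its value at $\A=\bI_p$, the statistic $\widetilde T$ changes by
\[
2s\Big(1-\frac1{n-1}\Big)+\sum_{i\ne j}(w_iw_j-1)\Big(r_{ij}^2-\frac1{n-1}\Big).
\]
The variables $r_{ij}^2-1/(n-1)$, $i<j$, are centered and uncorrelated \citep{cpw2026}. Only $O(sp)$ of the coefficients are nonzero, so the sum has variance $O(s/p)V_n$. Since $s=o(V_n^{1/2})=o(p)$, the total change is $o_P(V_n^{1/2})$.

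The quantity $\widehat V^{1/2}$ changes by at most $(2/n)^{1/2}\sum_{i\le2s}\sum_k\widetilde Y_{ik}^4$, computed from the sources. This bound has expectation $O(s/p)V_n^{1/2}$. The claim now follows from \eqref{schott} and Slutsky's lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Anderson et~al.(2015)]{agnr2015} Anderson, J., Goyal, N., Nandi, A. and Rademacher, L. (2015). Heavy-tailed independent component analysis. arXiv:1509.00727.
\bibitem[Bingham et~al.(1987)]{bgt1987} Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). \emph{Regular Variation}. Cambridge University Press.
\bibitem[Cai and Ma(2013)]{caima2013} Cai, T. T. and Ma, Z. (2013). Optimal hypothesis testing for high dimensional covariance matrices. \emph{Bernoulli} 19, 2359--2388.
\bibitem[Chen et~al.(2026)]{cpw2026} Chen, H., Pan, G. and Wang, C. (2026). Phase transition of Schott's statistic for high-dimensional heavy-tailed data. arXiv:2606.12943.
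\bibitem[Chen et~al.(2010)]{czz2010} Chen, S. X., Zhang, L.-X. and Zhong, P.-S. (2010). Tests for high-dimensional covariance matrices. \emph{J. Amer. Statist. Assoc.} 105, 810--819.
\bibitem[Davis et~al.(1992)]{dkl1992} Davis, R. A., Knight, K. and Liu, J. (1992). M-estimation for autoregressions with infinite variance. \emph{Stochastic Process. Appl.} 40, 145--180.
\bibitem[Donoho and Jin(2004)]{dj2004} Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32, 962--994.
\bibitem[Hansen et~al.(2026)]{hansen2026} Hansen, P. R., Ploberger, W. and Tong, C. (2026). Local optimality and rigidity of Frobenius tests for dense high-dimensional covariance alternatives. arXiv:2609.27200.
\bibitem[Heiny et~al.(2026)]{hhs2026} Heiny, J., Hu, X. and Seo, F. (2026). Non-Gaussian fluctuations for traces of squared sample correlation matrices in high dimensions. arXiv:2608.05871.
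\bibitem[Ingster and Suslina(2003)]{is2003} Ingster, Yu. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\bibitem[Ledoux and Talagrand(1991)]{lt1991} Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
\bibitem[Leung and Drton(2018)]{leung2018} Leung, D. and Drton, M. (2018). Testing independence in high dimensions with sums of rank correlations. \emph{Ann. Statist.} 46, 280--307.
\bibitem[Li et~al.(2026)]{li2026} Li, Y., Lin, Z., Liu, Y., Xie, J. and Zhao, H. (2026). Staircase phase transitions for the extreme eigenvalues of heavy-tailed sample correlation matrices. arXiv:2610.06731.
\bibitem[Li et~al.(2024)]{li2024} Li, Y., Pan, G., Xie, J. and Zhou, W. (2024). Necessary and sufficient condition for CLT of linear spectral statistics of sample correlation matrices. arXiv:2409.12536.
\bibitem[Petrov(1995)]{petrov1995} Petrov, V. V. (1995). \emph{Limit Theorems of Probability Theory}. Oxford University Press.
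\bibitem[Schott(2005)]{schott2005} Schott, J. R. (2005). Testing for complete independence in high dimensions. \emph{Biometrika} 92, 951--956.
\bibitem[Tropp(2015)]{tropp2015} Tropp, J. A. (2015). An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8, 1--230.
\bibitem[Vapnik and Chervonenkis(1971)]{vc1971} Vapnik, V. N. and Chervonenkis, A. Ya. (1971). On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.} 16, 264--280.
\end{thebibliography}
\end{document}
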